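# An elementary proof of Basak's theorem on the Gaussian reflection group in PU(9,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basak proved that the reflection group of the $(1+i)$-modular Gaussian lattice of signature $(9,1)$ is arithmetic and is generated by the reflections in 13 of the 32 mirrors closest to a certain point. His proof uses the covering radius of the Leech lattice and extensive computer calculations. We give a self-contained proof that uses neither. It is a Euclidean algorithm with two cusps, driven by one inequality in four complex variables.

## 1. Introduction

Let $\mathcal O=\mathbb Z[i]$ and $p=1+i$. Hermitian forms are linear in the second variable, and $v^2=\langle v,v\rangle$. Let $L=4D_4^{\mathcal G}\oplus\mathcal G_{1,1}$ be the $p$-modular $\mathcal O$-lattice of signature $(9,1)$; it is written out in §2. A *root* is a lattice vector of norm 2, and a *null vector* is a nonzero lattice vector of norm 0. A root $s$ has mirror $s^\perp$ and $i$-reflection
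$$R_s(v)=v-p^{-1}\langle s,v\rangle s .$$
These reflections generate a group $R(L)$, whose image in $PU(9,1)$ is $\Gamma$.

The diagram $D$ has 32 vertices: the 16 points $(j,e)$ of $\mathbb F_2^3\times\mathbb F_2$, and the 16 hyperplanes $e=c(j)$, where $c$ is an affine function on $\mathbb F_2^3$. Solid edges join incident points and hyperplanes. A dotted edge joins each vertex to its translate by $(0,1)$. The *Coxeter relations* are $xyx=yxy$ for a solid edge, $xyxy=yxyx$ for a dotted edge, and $xy=yx$ otherwise. The diagram $X_{3333}$ is the tree with solid edges $a-b_k-c_k-d_k$ for $k=1,\dots,4$.

**Theorem** (Basak [B, Theorem 1.2]).

(a) *$\Gamma$ has finite index in $P\mathrm{Aut}(L)$. So $\Gamma$ is arithmetic.*

(b) *$\Gamma$ is generated by thirteen $i$-reflections satisfying the Coxeter relations of $X_{3333}$.*

(c) *These extend to 32 $i$-reflections satisfying the Coxeter relations of $D$. Their mirrors are equidistant from a point $\tau\in\mathbb CH^9$ and are precisely the mirrors closest to $\tau$. A subgroup $Q\cong(2^4{:}(2^3{:}L_3(2))){:}2$ of $P\mathrm{Aut}(L)$ permutes them transitively, and $\tau$ is its only fixed point in $\mathbb CH^9$.*

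**Previous work.** The only earlier proof I know is Basak's. It works at a cusp of Barnes–Wall type and needs four ingredients:

1. A covering lemma for the Barnes–Wall lattice [A1, Bo], deduced from the covering radius of the Leech lattice [CPS].
2. An explicit isometry between two models of $L$, found by computer.
3. A computer reduction of 123,426 roots, of which 401 need separate treatment.
4. A computer enumeration of the mirrors near $\tau$.

For the analogous Eisenstein group in $PU(13,1)$, Allcock [A3] gave a computer-free proof of generation, using a cusp of Leech type. Basak and McCammond [BM] give uniform constructions of related lattices from graphs.

**What is new.** We prove the whole theorem without any of these four ingredients, and without quoting any result about reflection groups or covering radii. We work at two cusps that are visible in $D$ and never work at the Barnes–Wall cusp. The elementary Lemma 4 takes the place of the Leech lattice, and a single descent (§7) gives both generation and finite index. The closest mirrors are read off from one identity, (6). The auxiliary numerical bound on the index in [B] is not part of the theorem and is not reproved.

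The diagrams, $Q$ and $\tau$ are Basak's. Height reduction is due to Conway [C]. Its complex form, including the construction of translations from parallel mirrors, is due to Allcock [A1, A2]. Our models of $L$ use Construction A of [CS].

## 2. Coordinates and heights

### Two codes

We identify binary words of length 8 with subsets of $\{1,\dots,8\}$ and with $0/1$ vectors. Write $\mathbf 1$ for the all-ones vector, $e_j$ for the standard basis vectors, and $\pi_k=\{2k-1,2k\}$.

Let $P$ be the code spanned by the pairs $\pi_1,\dots,\pi_4$. Let $H$ be the Hamming code, spanned by $\mathbf 1$, $11110000$, $11001100$, $10101010$. Both codes are self-dual and contain the two *halves* $\{1,2,3,4\}$ and $\{5,6,7,8\}$.

Identify the coordinate $j$ with the binary expansion of $j-1$ in $\mathbb F_2^3$. Then $H$ is the space of affine functions, so its words are $\emptyset$, $\mathbf 1$ and the 14 affine planes. It has three standard properties.

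* **(H1)** Its automorphism group is 2-transitive on the coordinates.
* **(H2)** Its restriction to a plane consists of all even subsets of that plane.
* **(H3)** If $J\notin H$ is an even set, then for each $j$ there is a unique $k\ne j$ with $J+\{j,k\}\in H$.

For (H3), note that an even set lies in $H=H^\perp$ exactly when its points sum to zero in $\mathbb F_2^3$.

### Two lattices

For $C\in\{H,P\}$ put
$$\Lambda_C=\{\lambda\in\mathcal O^8:\lambda\bmod p\in C\},\qquad L_C=\{(\lambda;m,n):\lambda\in\Lambda_C,\ m\in\mathcal O,\ n\in p\mathcal O\},$$
$$\langle(\lambda;m,n),(\lambda';m',n')\rangle=\langle\lambda,\lambda'\rangle+\bar mn'+\bar nm'.$$
All inner products lie in $p\mathcal O$. The lattices $L_H$ and $L_P$ have the same determinant, since $|H|=|P|$. The roots of $\Lambda_H$ are the unit multiples of the $pe_j$.

The lattice $\Lambda_P$ is the sum of four *blocks* $\Delta=D_4^{\mathcal G}=\{(x,y)\in\mathcal O^2:x\equiv y \bmod p\}$, and $L_P$ is by definition $L$. The 24 roots of $\Delta$ are the unit multiples of $(p,0)$, $(0,p)$ and $(1,i^k)$.

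* **(P1)** The group generated by $R_{(p,0)}$ and $R_{(1,1)}$ is transitive on the roots of $\Delta$.
* **(P2)** Every element of $\frac12\Delta$ is congruent modulo $\Delta$ to $0$, $r/p$ or $r/2$, with $r$ a root.

For (P1), the first reflection multiplies the first coordinate by $i$, and the second sends $(p,0)\mapsto(i,-1)\mapsto(0,-p)$. This gives transitivity up to units, and $R_r(r)=ir$.

For (P2), the minimal norms of $p\Delta$ and $2\Delta$ are 4 and 8. So the roots represent 12 classes of $\Delta/2\Delta$, and these are all the classes outside $p\Delta$. Thus each element of $\Delta\setminus p\Delta$ is congruent to a root modulo $2\Delta$, and hence also modulo $p\Delta$.

We say $x\in\frac12\Lambda_P$ is in *block form* if each of its blocks is $0$, $r/p$ or $r/2$. These blocks have norms $0$, $1$ and $\frac12$.

### Heights

In the rest of this section $C$ is either code and $\Lambda=\Lambda_C$. Put $\rho=(0;0,p)$. The *height* of $v=(\lambda;m,n)$ is
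$$h(v)=|m|^2=\tfrac12|\langle\rho,v\rangle|^2\in\{0,1,2,4,5,\dots\}.$$
If $m\neq0$, write $\hat v=v/m=(x;1,\nu)$. We call $x$ the *position* of $v$ and $t=\operatorname{Im}\nu$ its *phase*. Since $\operatorname{Re}\nu=\frac12(\hat v^2-|x|^2)$, we have
$$\langle\hat v,\hat v'\rangle=\tfrac12\big(\hat v^2+\hat v'^2-|x-x'|^2\big)+i\big(t'-t+\operatorname{Im}\langle x,x'\rangle\big).\tag{1}$$

Solving $|\lambda|^2+2\operatorname{Re}(\bar mn)=0$ for $n\in p\mathcal O$ gives the following.

* **(N)** For $m\in\{p,2\}$ and $\lambda\in\Lambda$, null vectors $(\lambda;m,n)$ exist exactly when $4$ divides $|\lambda|^2$. Their phases then fill a coset of $\mathbb Z$, which is $\mathbb Z$ itself if $m=p$.

A *translation* is an automorphism that fixes $\rho$ and acts trivially on $\rho^\perp/\mathcal O\rho$. It is determined by the image $(\mu;1,\kappa)$ of $(0;1,0)$. Every null vector of this shape occurs, by the formula
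$$T_{\mu,\kappa}(\lambda;m,n)=(\lambda+m\mu;\ m,\ n-\langle\mu,\lambda\rangle+m\kappa).$$
This map adds $\mu$ to positions. For each $\mu\in\Lambda$ the allowed values of $\kappa$ form a coset of $2i\mathbb Z$. The translation $Z=T_{0,2i}$ adds 2 to phases.

**Lemma 1.** *Let $r$ be a root of $\Lambda$, and let $s=r+\varepsilon\rho$ with $\varepsilon$ a unit. The group generated by $R_r$ and $R_s$ contains all $T_{\mu,\kappa}$ with $\mu\in\mathcal Or$, and the reflections in all roots in $r+\mathcal O\rho$.*

*Proof.* The map $R_sR_r^{-1}$ is a translation, and it sends $(0;1,0)$ to $(i\bar\varepsilon r;1,-1+i)$. Conjugating by powers of $R_r$ gives all four maps $T_{i^kr,-1+i}$. Also $T_{r,-1+i}T_{-r,-1+i}=Z$. This gives the stated translations. They change $r$ and $s$ by arbitrary elements of $p\mathcal O\rho$, which gives the reflections. ∎

Let $o$ be the root $(0;1,p)$. Let $S=S_C$ be the group generated by $R_o$, the translations, the reflections in roots of $\Lambda$, and the unit scalars. Call $v$ *reducible* if $Sv$ contains a vector of smaller height.

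Call a position $x$ *odd* if $\langle r,x\rangle\in1+p\mathcal O$ for some root $r$ of $\Lambda$. Translations preserve oddness. For $C=P$, every nonzero $x$ in block form is odd, because each root of $\Delta$ has inner product $p$ with some other root and inner product 2 with itself.

**Lemma 2.** *Let $v$ have height $h>0$, position $x$ and phase $t$. Put $\delta=\frac12(|x|^2-v^2/h)$.*

1. *If $x$ is odd, some element of $S$ preserves $m$ and $x$ and adds 1 to $t$.*
2. *The vector $v$ is reducible if $|\delta|<1$. It is also reducible if $\delta=1$ and either $x$ is odd or $t=0$.*
3. *Roots of height 1 lie in $So$, and null vectors of height 1 lie in $S\rho$.*

*Proof.* (1) Let $\gamma=\langle r,x\rangle\in1+p\mathcal O$. Then $\kappa=-|\gamma|^2+i$ lies in $p\mathcal O$, and $T_{\gamma r,\kappa}R_r^2$ sends $(x;1,\nu)$ to $(x;1,\nu+i)$.

(2) Since $R_o\rho=-(0;1,0)$, we have
$$h(R_o^{-1}v)=\tfrac12|n|^2=\tfrac12h\,(\delta^2+t^2).$$
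Using $Z$ we can arrange $|t|\le1$. If $x$ is odd, we can arrange $|t|\le\frac12$.

(3) A unit and a translation take such a vector to $o$ or to $(0;1,0)=-R_o\rho$. ∎

Let $\Diamond\subset\mathbb C$ be the closed square with vertices $\pm1,\pm i$. Call a vector of positive height *normalised* if
$$u:=2x-\mathbf 1\in\Diamond^8 .$$
This says that each $x_j$ lies in the square with vertices $0,1,(1\pm i)/2$, which is a quarter of the Voronoi cell of $p\mathcal O$. So any vector of positive height can be normalised, without changing $m$, by translations with $\mu\in p\mathcal O^8$ and the reflections $R_{pe_j}$.

## 3. The 32 roots and the 13 roots

For $1\le j\le8$ and $c\in H$, define roots of $L_H$ by
$$s_{j,1}=(pe_j;0,0),\qquad s_{j,0}=\rho-s_{j,1},\qquad s_c=(c;\,1,\,p-\tfrac12\operatorname{wt}c).$$
Then $\langle s_{j,0},s_{j,1}\rangle=-2$, and $s_{j,e}\perp s_{j',e'}$ for $j\ne j'$. Also
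$$\langle s_c,s_{c'}\rangle=2-\tfrac12\operatorname{wt}(c+c'),\qquad \langle s_{j,e},s_c\rangle=\begin{cases}\bar p&\text{if }c(j)=e,\\0&\text{otherwise.}\end{cases}\tag{2}$$
So the inner product has modulus $\sqrt2$ on the solid edges of $D$, equals $-2$ on the dotted edges, and vanishes on the other pairs of distinct vertices.

The Coxeter relations follow. Orthogonal roots give commuting reflections. If $\langle r,s\rangle=\gamma$, then
$$R_rR_s(r)=i(1-\tfrac12|\gamma|^2)\,r-p^{-1}\bar\gamma s .$$
For $|\gamma|^2=2$ this is a unit times $s$, which gives the braid relation. For $\gamma=-2$ we get $R_sR_rR_s(r)=-ir$, so $R_sR_rR_s$ commutes with $R_r$.

By (2), the following roots form a subdiagram $X_{3333}$:
$$a=s_{10101010},\qquad c_k=s_{\pi_1+\pi_k},$$
$$(b_1,\dots,b_4)=(s_{2,0},s_{3,1},s_{5,1},s_{7,1}),\qquad (d_1,\dots,d_4)=(s_{1,0},s_{4,1},s_{6,1},s_{8,1}).$$
For each $k$ we have
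$$pc_k-b_k-d_k=(pe_1+pe_2;\,p,\,-2)=:\rho_P .\tag{3}$$
This vector is null and orthogonal to all $b_k,c_k,d_k$. Moreover
$$\langle s_{j,e},\rho_P\rangle\in\{0,2\},\qquad\langle s_c,\rho_P\rangle=p\big(1-\tfrac12\operatorname{wt}(c+\pi_1)\big).\tag{4}$$
In particular $\langle a,\rho_P\rangle=-p$.

Map a basis of $L_P$ into $L_H$ as follows, where the subscript $k$ indicates the block:
$$(p,0)_k\mapsto d_k,\qquad(1,1)_k\mapsto c_k,\qquad o\mapsto-a,\qquad\rho\mapsto\rho_P .$$
This preserves inner products. It is onto because the determinants agree.

We now regard $L_H$ and $L_P$ as two coordinate systems on $L$, with distinguished null vectors $\rho_H$ and $\rho_P$. We speak accordingly of $H$-height and $P$-height. The 13 roots span $L$, and in $P$-coordinates (3) reads $b_k=(0,p)_k-\rho$.

Let $W$ be the group generated by the 32 reflections, and $W_0$ the subgroup generated by the 13.

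**Proposition 3.**

1. *$W$ contains the reflections in all roots of $H$-height at most 1, and all $H$-translations with $\mu\in p\mathcal O^8$.*
2. *$W_0$ contains the reflections in all roots of $P$-height at most 2, and $S_P\subseteq\langle i\rangle W_0$.*
3. *$W_0=W$.*

*Proof.* (1) Lemma 1, applied to $s_{j,1}$ and $-s_{j,0}$, gives the translations and the reflections of height 0. These translations take any root of height 1 to a unit multiple of some $s_c$.

(2) Use $P$-coordinates. By (P1), $W_0$ contains the reflections in all roots of $\Lambda_P$. Apply Lemma 1 to $(0,p)_k$ and $b_k$, and conjugate using (P1). This shows that $W_0$ contains all translations and all reflections of height 0. It also contains $R_o=R_a$. So $S_P\subseteq\langle i\rangle W_0$, and Lemma 2(3) deals with height 1.

For a root of height 2, we may assume that $m=p$ and that $x$ is in block form. The blocks are then $0$ or $r/p$. The norm condition gives $|px|^2\equiv2\pmod4$, so $|x|^2\in\{1,3\}$. Thus $\delta\in\{0,1\}$ and $x$ is odd, so the root is reducible.

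(3) By (4), each of the 32 roots has $P$-height at most 2, except for the $s_c$ with $\operatorname{wt}(c+\pi_1)=6$, which have height 4. By (H3), such a word $c$ is the complement of some $\pi_1+\pi_k$. Hence $\langle c_k,s_c\rangle=-2$ and $\langle a,s_c\rangle=0$.

In $P$-coordinates, the first equation shows that the position $x$ of $s_c$ is odd. The second gives $|x|^2=\frac52$ by formula (1), so $\delta=1$. Thus $s_c$ reduces to height at most 2, and its reflection lies in $W_0$. ∎

## 4. The group Q and the closest mirrors

In this section we use $H$-coordinates. Put
$$\rho'=s_c+s_{c+\mathbf 1}=(\mathbf 1;2,2p-4),\qquad\zeta=e^{\pi i/4},\qquad\tau=\rho-\zeta\rho'.$$
The vector $\rho'$ is null and independent of $c$. Since $\langle\rho,\rho'\rangle=2\bar p$, we have $(\rho\pm\zeta\rho')^2=\pm4\sqrt2$. So $\tau$ defines a point of $\mathbb CH^9$.

**The group.** Write $c_{k,f}$ for the affine function $j\mapsto k\cdot j+f$. The point $(j,e)$ lies on its graph exactly when
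$$k\cdot j+e+f=0.\tag{5}$$
Let $Q_+$ be the group of automorphisms of $D$ that send points to points. Its elements permute the 16 functions of $(j,e)$ appearing in (5). These span all affine functions on $\mathbb F_2^4$, so the elements of $Q_+$ are affine maps. Their linear parts fix $(0,1)$, because they preserve dotted edges. Conversely, every such affine map preserves $D$. Hence $Q_+\cong2^4{:}(2^3{:}L_3(2))$.

The 32 roots span $L$, and $Q_+$ preserves their Gram matrix. So $Q_+$ acts on $L$, fixing $\rho$ and $\rho'$. By (2) and the symmetry of (5), there is also an isometry
$$\sigma:\quad s_{j,e}\mapsto s_{c_{j,e}},\qquad s_{c_{j,e}}\mapsto-i\,s_{j,e}.$$
It normalises $Q_+$ and satisfies $\sigma^2=-i$, $\sigma\rho=\rho'$ and $\sigma\rho'=-i\rho$. Therefore $Q_+$ and $\sigma$ generate a subgroup $Q\cong Q_+{:}2$ of $P\mathrm{Aut}(L)$, transitive on the 32 mirrors.

**The fixed point.** The element of $Q_+$ given by adding $(0,1)$ fixes $\rho$ and $\rho'$. It negates the eight vectors $s_{j,1}-\rho/2$, which span the positive definite space $\{\rho,\rho'\}^\perp$. So its eigenvectors of negative norm lie in $\mathbb C\rho+\mathbb C\rho'$. The eigenlines of $\sigma$ in this plane are spanned by $\rho\pm\zeta\rho'$. Thus $\tau$ is the unique fixed point of $Q$ in $\mathbb CH^9$.

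**The closest mirrors.** The distance $d$ from $\tau$ to the mirror of a root $r$ satisfies $\sinh^2d=|\langle\tau,r\rangle|^2/(8\sqrt2)$.

Write $r=(\lambda;m,n)$ and $\langle\rho',r\rangle=\bar pm'$, where $m'\in\mathcal O$. Then $\langle\tau,r\rangle=\bar p(m-\bar\zeta m')$. Computing the norm of $r-\frac m2\rho'$ in two ways gives $|\lambda-\frac m2\mathbf 1|^2=2-\operatorname{Re}(\bar p\bar mm')$. Hence
$$\tfrac12|\langle\tau,r\rangle|^2=|m|^2+|m'|^2+\sqrt2\,\big(|\lambda-\tfrac m2\mathbf 1|^2-2\big).\tag{6}$$
This equals 1 for each of the 32 roots.

Suppose (6) is at most 1. Then $|m|^2+|m'|^2\le1+2\sqrt2<4$, so one of $|m|,|m'|$ is at most 1. The map $\sigma$ interchanges these two numbers, so we may assume $|m|\le1$.

If $|m|=1$, each coordinate of $\lambda-\frac m2\mathbf 1$ has modulus at least $\frac12$, and (6) forces $m'=0$. Applying $\sigma$ again if necessary, we may therefore assume $m=0$.

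Now $r$ is a unit multiple of $s_{j,1}+\alpha\rho$ with $\alpha\in\mathcal O$, and (6) equals $|1+2\alpha|^2$. So $\alpha\in\{0,-1\}$, and $r$ is a unit multiple of $s_{j,1}$ or $s_{j,0}$. Together with §3, this proves part (c).

## 5. A covering inequality

Let $M\subset\{\pm1,\pm i\}^4$ consist of the vectors with exactly two real entries. Let $M'$ consist of $0$ and the vectors in $\{\pm1,\pm i\}^4$ with an even number of real entries. Put
$$\Omega=(M\times M')\cup(M'\times M)\subset\mathbb C^8 .$$

**Lemma 4.** *For every $u\in\Diamond^8$ there is $\omega\in\Omega$ with $0<|u-\omega|^2\le4$.*

*Proof.* If $u\in\Omega$, change the sign of one real entry. Otherwise we only need $\operatorname{dist}(u,\Omega)^2\le4$. This follows by adding, for the two halves of $u$, the inequality
$$\operatorname{dist}(y,M)^2+\operatorname{dist}(y,M')^2\le4\qquad(y\in\Diamond^4).\tag{7}$$

To prove (7), we may assume by symmetry that the real and imaginary parts of each $y_j$ are nonnegative. Call the larger one $\alpha_j$ and the smaller one $\beta_j$. Put $\xi_j=\alpha_j+\beta_j$ and $\eta_j=\alpha_j-\beta_j$, so that $0\le\eta_j\le\xi_j\le1$. Order the coordinates so that $\eta_1\ge\dots\ge\eta_4$, and put $\eta=\eta_2$. Then
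$$2|y|^2=\sum(\xi_j^2+\eta_j^2),\qquad 2(\alpha_1+\alpha_2+\beta_3+\beta_4)=\sum\big(\xi_j+|\eta_j-\eta|\big).$$
Let $F$ be the first of these quantities minus the second.

Choose $\omega\in M\cap\{1,i\}^4$ with $\operatorname{Re}(\bar\omega_jy_j)=\alpha_j$ for $j=1,2$. Obtain $\omega'\in M'$ by switching $1\leftrightarrow i$ in the last two entries of $\omega$. Expanding the squares gives
$$|y-\omega|^2+|y|^2\le4+F,\qquad|y-\omega|^2+|y-\omega'|^2=4+F+\sum(1-\xi_j-\eta_j).$$
Each left side is an upper bound for the left side of (7). Average the two bounds with weights $1-\eta$ and $\eta$, and use $\xi_j^2-\xi_j\le\eta_j(\xi_j-1)$. The result is at most
$$4+\sum\Big((\eta_j-\eta)(\xi_j+\eta_j-1)-|\eta_j-\eta|\Big).$$
Every summand is nonpositive, because $|\xi_j+\eta_j-1|\le1$. ∎

## 6. Good null vectors

Let $N$ be the stabiliser of $\mathcal O\rho_H$ in $\mathrm{Aut}(L)$. By Proposition 3(1), $W$ is generated by the reflections in all roots of $H$-height at most 1. So $N$ normalises $W$, and
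$$E=WN$$
is a group in which $W$ is normal. It contains $S_H$ and $S_P$.

The $H$-translations have finite index in $N$, since $\mathrm{Aut}(\Lambda_H)$ is finite. The group $W$ contains a subgroup of finite index of these translations. Hence $E/W$ is finite.

Call a null vector *good* if it is an $\mathcal O$-multiple of a vector in $E\rho_H\cup E\rho_P$.

**Lemma 5.** *Every null vector of $P$-height at most 2 is good. So is every null vector of $H$-height at most 2 that is orthogonal to a root.*

*Consequently, if $w$ is good and $z$ is a null vector orthogonal to a root with $|\langle w,z\rangle|\le2$, then $z$ is good.*

*Proof.* The last assertion follows from the first two by moving $w$ to a multiple of $\rho_H$ or $\rho_P$.

Null vectors of height 0 are multiples of $\rho$, and those of height 1 are good by Lemma 2(3). So let $z$ be null with $m=p$. Its phase is an integer. If $z$ is reducible, it is good.

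*In $P$-coordinates.* Put $x$ in block form. The blocks are $0$ or $r/p$, and by (N) an even number of them are nonzero. If that number is 0 or 2, then $z$ is reducible by Lemma 2(2).

The vectors with four nonzero blocks lie in a single $S_P$-orbit. Indeed, (P1) lets us make every block equal to $(1,0)$, and Lemma 2(1) then lets us make $t=0$. This orbit contains $\rho_H$: its $P$-height is 2, and $\langle c_k,\rho_H\rangle=p$ shows that no block of its position lies in $\Delta$. So these vectors are good too.

*In $H$-coordinates.* Normalise $z$, so that each $x_j$ is $0$, $1$ or $(1\pm i)/2$. The set $J$ of nonreal coordinates lies in $H$. By (N), an even number of coordinates equal 1. There are three cases.

* *$J$ is a plane.* By (H2), some word $\mu\in H$ agrees with $x$ outside $J$. Then $x-\mu$ is odd and has norm 2. So $z$ is reducible.

* *$J$ is empty.* By (H3) and (H1), a translation and a coordinate permutation in $N$ make $x=0$ or $x=e_1+e_2$. Using $Z$, we may assume $t\in\{0,1\}$. If $x=0$ or $t=0$, then $z$ is reducible. Otherwise $z=\rho_P$, by (3).

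* *$J$ is everything.* Then no root $s$ is orthogonal to $z$. To see this, subtract a multiple of $z$ from such an $s$ to make its $m$-coordinate 0 or 1. In the first case $\langle s,\hat z\rangle\equiv1\pmod p$. In the second case the position $\mu\in\mathcal O^8$ of $s$ satisfies $|x-\mu|^2\ge4$, so $\operatorname{Re}\langle s,\hat z\rangle\le-1$ by (1). Both are contradictions. ∎

**Lemma 6.** *In either coordinate system, let $\omega\in\Omega$. Then there exist null vectors $z=(\mathbf 1+\omega;2,n)$, and all of them are good.*

*Proof.* Modulo $p$, the vector $\mathbf 1+\omega$ is the empty word or a half, so it lies in $\Lambda_C$. Its norm is divisible by 4, because $\omega$ has an even number of entries $\pm i$. So such vectors $z$ exist by (N).

Some entry of $\omega$ is $\pm1$. So the position $x$ of $z$ has a coordinate $x_j\in\{0,1\}$, and $z$ is orthogonal to the root $(pe_j;0,-px_j)$.

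It suffices to find $x'$ with $|x-x'|^2\le1$ such that null vectors with $m=p$ and position $x'$ exist and are all good. For then (1) and (N) let us choose one, $w$, such that the real and imaginary parts of $\langle\hat w,\hat z\rangle$ are at most $\frac12$ in modulus. This gives $|\langle w,z\rangle|^2\le8\cdot\frac12=4$, and Lemma 5 applies.

*In $P$-coordinates.* Translate $x$ into block form. By (N), the number of blocks of type $r/2$ is even.

If there are four such blocks, then $x$ is odd and $\delta=1$. So $z$ reduces to height at most 2 and is good.

If there are two, replace each of them by $0$ or $r/p$; both choices are at squared distance $\frac12$ from $r/2$. If there are none, switch at most one block between the types $0$ and $r/p$. In either case we can arrange that the resulting $x'$ has an even number of nonzero blocks. By (N) and Lemma 5, this $x'$ is as required.

*In $H$-coordinates.* We construct $\omega'\in\{\pm1,\pm i\}^8$ whose imaginary entries form a word of $H$. It will have a marked real entry, and $|\omega-\omega'|^2\le4$ will hold for both signs of that entry. Let $J$ be the set of $j$ with $\omega_j=\pm i$.

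* If one half of $\omega$ is zero, then $|J|=2$. By (H2), some plane meets the other half exactly in $J$. Fill the zero half with $i$ on this plane and $1$ off it, and mark one of the new entries $1$.
* If $\omega$ has no zero entry and $J\in H$, take $\omega'=\omega$ and mark any real entry.
* Otherwise use (H3) to choose $j\in J$ and $k$ with $J+\{j,k\}\in H$. Multiply $\omega_j$ and $\omega_k$ by $i$, and mark entry $j$.

Put $x'=(\mathbf 1+\omega')/2$. Then $|x-x'|^2\le1$ and $px'\in\Lambda_H$. Changing the marked sign changes the even integer $|px'|^2$ by 2, so for one of the signs the null vectors in (N) exist. The marked coordinate of $x'$ is 0 or 1, so they are orthogonal to a root. They are therefore good by Lemma 5. ∎

## 7. The descent

Let $v$ be a root or a null vector. Replace $v$ by a vector in $Ev$, and choose one of the two coordinate systems, so that the height $h$ is as small as possible. Then
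$$|\langle z,v\rangle|^2\ge2h\quad\text{for every good }z.\tag{8}$$

Suppose $h>0$. Normalise $v$, so that $u=2x-\mathbf 1\in\Diamond^8$. For any $\omega\in\Omega$, Lemma 6 and (N) give a good vector $z=(\mathbf 1+\omega;2,n)$ for which $\theta=\operatorname{Im}\langle\hat z,\hat v\rangle$ satisfies $|\theta|\le\frac12$. Since $|\langle z,v\rangle|^2=4h\,|\langle\hat z,\hat v\rangle|^2$, formulas (1) and (8) give
$$\Big(\frac{v^2}{2h}-\frac{|u-\omega|^2}{8}\Big)^2+\theta^2\ge\frac12 .\tag{9}$$

**Proof of (b).** Let $v$ be a root, and suppose $h\ge2$. Take $\omega$ from Lemma 4. Both terms inside the bracket in (9) lie in $(0,\frac12]$. So their difference has modulus less than $\frac12$, which contradicts (9).

Hence $h\le1$, and $R_v\in W$ by Proposition 3. Since $E$ normalises $W$, the reflection in every root lies in $W$. Therefore $R(L)=W=W_0$. The Coxeter relations were checked in §3. ∎

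**Proof of (a).** Let $v$ be null. If $h=0$, then $v$ is a multiple of $\rho_H$ or $\rho_P$. If $h>0$, take $\omega\in\Omega$ nearest to $u$. Then Lemma 4 and (9) force
$$|u-\omega|^2=4,\qquad\theta=\pm\tfrac12 .$$

So $u$ is a maximum point of $\operatorname{dist}(\cdot,\Omega)^2$ on $\Diamond^8$. There are only finitely many such points. Indeed, the Voronoi cells of $\Omega$ cut $\Diamond^8$ into finitely many polytopes. On each of them this function is strictly convex, so its maximum occurs only at vertices.

For each such $u$, the condition $\theta=\pm\frac12$ determines the phase of $v$ modulo 1. This leaves at most two lines $\mathbb Cv$ modulo powers of $Z$. Thus $E$ has finitely many orbits on the null lines of $L$. So does $W$, since $E/W$ is finite.

By (b), $W=R(L)$ is normal in $\mathrm{Aut}(L)$. So $\mathrm{Aut}(L)/W$ acts on this finite set of $W$-orbits. The stabiliser of the orbit of $\mathbb C\rho_H$ is the finite group $E/W$. Hence $\mathrm{Aut}(L)/W$ is finite, and $\Gamma$ has finite index in the arithmetic group $P\mathrm{Aut}(L)$. ∎
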